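\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Cumulants of the time-delay matrix]
{Integrality and poles for the cumulants of the Wigner time-delay matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove two conjectures of Novaes on the time-delay matrix of a chaotic cavity, for every Dyson index $\beta>0$. The first states that the coefficients in the large channel number expansion of the joint cumulants are polynomials in $b=2/\beta-1$ with non-negative integer coefficients. It contains the orthogonal case of the integrality conjecture of Cunden, Mezzadri, Simm and Vivo. The second locates the largest pole of the moments and predicts the tails of the power traces, for which we also find the exact constants. Finally, we prove the real-rootedness and interlacing conjectures of Coulter and Do in degree $n$ and genus at least $Cn^2\log^3n$, where the constant $C$ does not depend on the real parameter $b$.
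\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}

The Wigner--Smith matrix $Q$ measures the time that a wave spends in a scattering region. For a chaotic cavity with $M$ ideal channels, Brouwer, Frahm and Beenakker \cite{BFB} showed that the eigenvalues of $Q^{-1}$ form a Laguerre ensemble. Its Dyson index is $\beta=1$ in the presence of time-reversal and spin-rotation symmetry, and $\beta=2$ when time-reversal symmetry is broken.

Cunden, Mezzadri, Simm and Vivo \cite{CMSV1,CMSV2} conjectured that, for $\beta=1$ and $\beta=2$, the joint cumulants of the traces $\Tr Q^k$ have $1/M$-expansions with non-negative integer coefficients. For $\beta=2$ this was proved for a single trace in \cite{CMOS}, and in general by Cunden, Dahlqvist and O'Connell \cite{CDO}, who expressed the coefficients through monotone Hurwitz numbers. Novaes \cite{N} computed the moments for arbitrary $\beta$ by means of Jack polynomials and made two conjectures. One strengthens the integrality conjecture to a statement about polynomials in $b=2/\beta-1$. The other concerns the poles of the moments and the tail of the law of $\Tr Q^k$, which was known for $k=1$.

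The parameter $b$ is also the deformation parameter of the $b$-Hurwitz numbers of Chapuy and Do\l\k{e}ga \cite{ChD}, which Ruzza \cite{R} related to the Jacobi $\beta$-ensemble. The family relevant here is that of the $bt$-monotone Hurwitz numbers of Coulter and Do \cite{CD}. They conjectured that these polynomials in $t$ have real, interlacing zeros for every real $b\ne0,-1$. The case $b=0$ had been conjectured in \cite{CDM}, and Zuo and Luo \cite{ZL} recently proved real-rootedness in genus zero.

In this paper we prove both conjectures of Novaes. Integrality comes from a cut-and-join equation without negative terms. We then compute the principal parts of the cumulants at their two extreme poles. These also govern the Coulter--Do polynomials in large genus, and we prove the conjectures of \cite{CD} in that range.

\subsection{Main results}

Put $\alpha=2/\beta$ and $b=\alpha-1$. Consider the probability density on $(0,\infty)^M$ proportional to
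\begin{equation}\label{eq:density}
\prod_{i=1}^M\gamma_i^{N/\alpha}e^{-\gamma_i/\alpha}\prod_{i<j}|\gamma_i-\gamma_j|^{2/\alpha}.
\end{equation}
In units of the dwell time, the eigenvalues of $Q$ are the numbers $M/\gamma_i$, with $N=M$. Write $T_k=\Tr Q^k$. Throughout, $\mu=(\mu_1,\dots,\mu_\ell)$ is a vector of positive integers, and
\[
n=\mu_1+\dots+\mu_\ell,\qquad m=n-1 .
\]
Let $T_\mu=T_{\mu_1}\cdots T_{\mu_\ell}$, and let $K(\mu)$ be the joint cumulant of $T_{\mu_1},\dots,T_{\mu_\ell}$. For $M>\alpha m$, both $\E[T_\mu]$ and $K(\mu)$ are given by rational functions of $M$. The case $n=1$ is trivial, since $\E[T_1]=M$.

Our first result describes the expansion of these functions at $M=\infty$.

\begin{thm}\label{thm:integrality}
Let $\beta>0$ and $n\ge2$. For large $M$ we have
\begin{equation}\label{eq:F}
M^{\ell-2}K(\mu)=\alpha^{\ell-1}\sum_{d\ge0}\frac{F_{\mu,d}}{M^d},
\qquad
F_{\mu,d}=\sum_{h=0}^{\lfloor d/2\rfloor}a_{\mu,d,h}\,b^{d-2h}\alpha^h,
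\end{equation}
where the $a_{\mu,d,h}$ are integers, independent of $\beta$, with $a_{\mu,d,h}\ge2\binom{d-h}{h}$. In particular, $F_{\mu,d}$ is a polynomial of degree exactly $d$ in $b$ with non-negative integer coefficients. Moreover,
\begin{equation}\label{eq:G}
M^{-\ell}\,\E[T_\mu]=\sum_{d\ge0}\frac{G_{\mu,d}}{M^d},
\end{equation}
where $G_{\mu,d}$ is a combination of the monomials $b^{d-2h}\alpha^h$ with non-negative integer coefficients.
\end{thm}

\begin{rem}
This proves the first conjecture of \cite{N}. At $b=1$ it gives the orthogonal case of the conjecture of \cite{CMSV2}. The substitution $\alpha\mapsto1/\alpha$ multiplies each $b^{d-2h}\alpha^h$ by $(-\alpha)^{-d}$, so the self-reciprocity observed in \cite{N} follows as well.
\end{rem}

\begin{rem}
The proof is short, and its ingredients are close to earlier work. Our recursion is the standard loop equation of the ensemble. It is a form of the cut-join-flip recursion of \cite{CD}, which extends the Virasoro constraints of \cite{BCD}. Once the identification \eqref{eq:CD} below is made, non-negativity in $b$ can also be deduced from the combinatorial models of \cite{ChD,CD,R}. We have not seen this consequence recorded. The direct argument gives in addition the finer expansion in \eqref{eq:F} and the strict positivity of all its coefficients.
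\end{rem}

The next theorem proves the second conjecture of \cite{N}, which predicts the position of the pole in (i) for $\mu=(k,\dots,k)$, and the exponent in (ii).

\begin{thm}\label{thm:tail}
Let $\beta>0$.
\begin{enumerate}
\item[(i)] For $n\ge2$, the largest pole of each of $\E[T_\mu]$ and $K(\mu)$ is at $M=\alpha(n-1)$. It is simple, and in both cases the residue is
\[
\binom{2m}{m}\frac{(\alpha m)^{n+1}}{\prod_{k=1}^{m}(1+k\alpha)}.
\]
\item[(ii)] Fix $M,k\ge1$ and put $\kappa=\beta/2$. As $T\to\infty$, the density of $T_k$ satisfies
\[
\rho_k(T)\sim\frac Mk\,
\frac{(\kappa M)^{1+\kappa M}\,\Gamma(1+\kappa)\,\Gamma(1+2\kappa M)}
{\Gamma(1+\kappa M)^2\,\Gamma(1+\kappa+\kappa M)}\;
T^{-1-(1+\kappa M)/k}.
\]
\end{enumerate}
\end{thm}

Our last result concerns the $bt$-monotone Hurwitz numbers $H_g(\mu;t)$, whose definition is recalled in Section~\ref{sect:ensemble}. Their genus $g$ ranges over $\frac12\Z_{\ge0}$. As in \cite{CDM,CD}, two real-rooted polynomials \emph{interlace} if their degrees differ by one and their zeros weakly alternate.

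\begin{thm}\label{thm:zeros}
There is an absolute constant $C$ with the following property. Let $n\ge2$, let $b\in\mathbb R\setminus\{0,-1\}$, and let $g\ge Cn^2\log^3n$. Then $H_g(\mu;t)$ has degree $n-1$ in $t$, and its zeros are real and simple. It interlaces $H_g(\mu';t)$ whenever $\mu'$ is obtained from $\mu$ by increasing one entry by one.
\end{thm}

\begin{rem}
Theorem~\ref{thm:zeros} does not settle the conjectures of \cite{CD}: in each degree it leaves finitely many genera open. The dominance of the one-row and one-column diagrams in large genus is a known mechanism \cite{DHR,ALR}, and we claim no novelty for the leading asymptotics at a fixed $b>-1$. The point here is a polynomial threshold that is uniform over all real $b$. This includes the range $b<-1$, where there is no matrix model, the value $b=-2$, where the two extreme poles collide, and the neighbourhood of $b=0$, where their contributions nearly cancel in half-integer genus.
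\end{rem}

\subsection{Outline}

Section~\ref{sect:ensemble} collects the facts that we quote. In Section~\ref{sect:CAJ} we derive the cut-and-join equation and prove Theorem~\ref{thm:integrality}. The principal parts at the extreme poles are computed in Section~\ref{sect:poles}, where Theorem~\ref{thm:tail} is proved. Section~\ref{sect:zeros} contains the proof of Theorem~\ref{thm:zeros}.

\section{The inverse Laguerre ensemble}\label{sect:ensemble}

We keep $M$ and $N$ in \eqref{eq:density} independent. Put $q_k=\sum_i\gamma_i^{-k}$, so that $q_0=M$, and let $C(\mu)$ be the joint cumulant of $q_{\mu_1},\dots,q_{\mu_\ell}$. Then $K(\mu)=M^nC(\mu)|_{N=M}$.

Let $J_\lambda$ be the Jack polynomial with parameter $\alpha$ in its integral normalization, and let $j_\lambda$ be its squared norm. We number rows and columns from zero. The box $(i,j)$ in row $i$ and column $j$ has content $c=j\alpha-i$. We use three known facts.

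First, the Cauchy identity and one of its specializations read \cite{Mac,S}
\begin{equation}\label{eq:Cauchy}
\sum_\lambda\frac{J_\lambda(p)J_\lambda(y)}{j_\lambda}
=\exp\sum_{k\ge1}\frac{p_k\sum_iy_i^k}{\alpha k},
\qquad
\sum_\lambda s^{|\lambda|}\frac{J_\lambda(p)}{j_\lambda}=e^{sp_1/\alpha},
\end{equation}
where $J_\lambda(p)$ is written in the power sums $p_1,p_2,\dots$.

Second, the $J_\lambda$ with $|\lambda|=n$ form a basis of the symmetric functions of degree $n$. The monomial $y_1^n$ occurs only in $J_{(n)}$, where its coefficient is $\prod_{k=1}^m(1+k\alpha)$; see \cite{S}.

Third, for $N>\alpha(|\lambda|-1)$,
\begin{equation}\label{eq:Kadell}
\E\big[J_\lambda(\gamma_1^{-1},\dots,\gamma_M^{-1})\big]
=\prod_{\square\in\lambda}\frac{M+c(\square)}{N-c(\square)} .
\end{equation}
This is the Laguerre case of the Selberg--Jack integral \cite{Kad}, applied to the complement of $\lambda$ in a rectangle. The computation is carried out for $N=M$ in \cite{N}, and is the same for general $N$.

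By \eqref{eq:Kadell}, $C(\mu)$ is a rational function of $(M,N)$, and a polynomial of degree at most $n$ in $M$. From now on it denotes this rational function. Equations \eqref{eq:Cauchy} and \eqref{eq:Kadell} give the identity of formal series
\begin{equation}\label{eq:tau}
\sum_\lambda\frac{J_\lambda(p)}{j_\lambda}\prod_{\square\in\lambda}\frac{M+c(\square)}{N-c(\square)}
=\exp\sum_{\ell\ge1}\frac1{\ell!}\sum_{\mu_1,\dots,\mu_\ell}C(\mu)\prod_{i=1}^\ell\frac{p_{\mu_i}}{\alpha\mu_i}.
\end{equation}
Introduce $z=1/N$ and $u=M/N$, and define
\begin{equation}\label{eq:Phi}
\Phi(\mu)=\alpha^{1-\ell}N^{n+\ell-2}\,C(\mu)=\sum_df_d(\mu)\,z^d .
\end{equation}
At this stage the right-hand side is a Laurent series at $z=0$. Its coefficients are polynomials in $u$ of degree at most $n$.

\begin{lem}\label{lem:trivial}
If $n\ge2$, then $f_d(\mu)$ vanishes at $u=0$ and at $u=-1$.
\end{lem}

\begin{proof}
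At $u=0$ the left-hand side of \eqref{eq:tau} equals $1$. At $u=-1$ every factor of the product equals $-1$, so the left-hand side equals $e^{-p_1/\alpha}$ by \eqref{eq:Cauchy}. In both cases its logarithm has no terms of degree $n\ge2$.
\end{proof}

Coulter and Do define $H_g(\mu;t)$, up to a normalizing factor made of a positive rational number and a power of $\alpha$, as the coefficient of $\zeta^n\hbar^{2g-2+\ell}p_{\mu_1}\cdots p_{\mu_\ell}$ in
\[
\log\sum_\lambda\Big(\frac\zeta\hbar\Big)^{|\lambda|}\frac{J_\lambda(p)}{j_\lambda}
\prod_{\square\in\lambda}\frac{1-(1-t)\hbar\,c(\square)}{1-\hbar\,c(\square)} .
\]
This is the logarithm of \eqref{eq:tau} with $\hbar=z$, $t-1=1/u$ and $\zeta=uz$. Therefore, up to a factor of the same kind,
\begin{equation}\label{eq:CD}
H_g(\mu;t)=(t-1)^n\,f_{2g}(\mu)\big|_{u=1/(t-1)} .
\end{equation}
We shall see that $f_d(\mu)$ is a polynomial in $b$, so \eqref{eq:CD} extends to all real $b\ne-1$. The time-delay matrix corresponds to $u=1$, that is, to $t=2$.

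\section{The cut-and-join equation}\label{sect:CAJ}

For a vector $\nu$ and a set $I$ of indices, $\nu_I$ denotes the corresponding subvector, and $\nu_{\hat\jmath}$ denotes $\nu$ without its $j$th entry.

\begin{prop}\label{prop:CAJ}
We have $f_d(\mu)=0$ for $d<0$, and $f_d(1)=u\,\delta_{d,0}$. If $\mu=(k,\nu)$ has size $n\ge2$, then
\begin{multline}\label{eq:CAJ}
f_d(k,\nu)=f_d(k-1,\nu)+b(k-1)f_{d-1}(k,\nu)+\sum_j\nu_j\,f_d(k+\nu_j,\nu_{\hat\jmath})\\
+\sum_{\substack{r+s=k\\ r,s\ge1}}\Bigg[\alpha f_{d-2}(r,s,\nu)
+\sum_{\substack{d_1+d_2=d\\ I\sqcup J=\{1,\dots,\ell-1\}}}f_{d_1}(r,\nu_I)\,f_{d_2}(s,\nu_J)\Bigg],
\end{multline}
with the convention $f_d(0,\nu)=0$.
\end{prop}

\begin{proof}
Let $W$ be the density \eqref{eq:density}, with $N$ large. Let $\theta_j$ be commuting variables with $\theta_j^2=0$, and put $X=\sum_j\theta_jq_{\nu_j}$. Since $\beta>0$, the function $W$ is absolutely continuous in each variable. There are no boundary terms at $0$ or $\infty$, so
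\[
\sum_i\int\frac{\partial}{\partial\gamma_i}\big(\gamma_i^{1-k}e^XW\big)\,d\gamma=0 .
\]
To expand the derivative, we use
\[
\sum_i\gamma_i^{1-k}\frac{\partial q_r}{\partial\gamma_i}=-r\,q_{k+r},
\qquad
2\sum_{i<j}\frac{\gamma_i^{1-k}-\gamma_j^{1-k}}{\gamma_i-\gamma_j}
=(k-1)q_k-\sum_{r+s=k}q_rq_s ,
\]
where $r,s\ge1$ in all sums. Write $\langle Y\rangle=\E[Ye^X]/\E[e^X]$. After multiplication by $\alpha$ we obtain
\[
N\langle q_k\rangle=\langle q_{k-1}\rangle+b(k-1)\langle q_k\rangle
+\alpha\sum_j\theta_j\nu_j\langle q_{k+\nu_j}\rangle+\sum_{r+s=k}\langle q_rq_s\rangle .
\]
With $\theta_I=\prod_{j\in I}\theta_j$, the definition of cumulants gives
\[
\langle q_r\rangle=\sum_I\theta_I\,C(r,\nu_I),\qquad
\langle q_rq_s\rangle=\langle q_r\rangle\langle q_s\rangle+\sum_I\theta_I\,C(r,s,\nu_I).
\]
Take the coefficient of $\theta_1\cdots\theta_{\ell-1}$ and multiply by $\alpha^{1-\ell}N^{n+\ell-3}$. For $n=1$ the result is $\Phi(1)=u$. For $n\ge2$ it is
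\begin{multline*}
\Phi(k,\nu)=\Phi(k-1,\nu)+b(k-1)z\,\Phi(k,\nu)+\sum_j\nu_j\Phi(k+\nu_j,\nu_{\hat\jmath})\\
+\sum_{r+s=k}\Big[\alpha z^2\,\Phi(r,s,\nu)+\sum_{I\sqcup J}\Phi(r,\nu_I)\Phi(s,\nu_J)\Big].
\end{multline*}
This holds for all integers $M\ge1$ and all large $N$, hence as an identity of rational functions. Its coefficient of $z^d$ is \eqref{eq:CAJ}.

It remains to exclude negative powers of $z$. Suppose that they occur, and choose $f_d(\mu)\ne0$ with $d<0$ and $(n,d,\ell)$ lexicographically minimal. This is possible because, for fixed $n$, the index $d$ is bounded below. Both factors of each product in \eqref{eq:CAJ} have size less than $n$, and one of them has negative index. Every other term on the right has negative index and a smaller triple $(n,d,\ell)$. So the right-hand side vanishes, a contradiction.
\end{proof}

Put $\chi=2n+d+\ell-2$. Each linear term on the right of \eqref{eq:CAJ} has a smaller value of $\chi$ than the left-hand side. In each product, the two values of $\chi$ are positive and add up to $\chi-1$. Thus \eqref{eq:CAJ} is a recursion, and we may run it with $b$ and $\alpha$ as independent variables. By induction on $\chi$,
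\begin{equation}\label{eq:positive}
f_d(\mu)\in\sum_{h=0}^{\lfloor d/2\rfloor}\Z_{\ge0}[u]\;b^{d-2h}\alpha^h .
\end{equation}
The polynomials $b^{d-2h}(1+b)^h$ have distinct degrees. Hence nothing is lost on setting $\alpha=1+b$, and Lemma~\ref{lem:trivial} and the bound $\deg_uf_d(\mu)\le n$ remain true for independent $b$ and $\alpha$.

\begin{proof}[Proof of Theorem~\ref{thm:integrality}]
By \eqref{eq:Phi}, we have $F_{\mu,d}=f_d(\mu)|_{u=1}$. So \eqref{eq:positive} shows that the $a_{\mu,d,h}$ are non-negative integers.

For $n=2$ the recursion reads
\[
\Phi(1,1)=\Phi(2),\qquad \Phi(2)=u+bz\,\Phi(2)+\alpha z^2\,\Phi(1,1)+u^2 .
\]
It follows that
\begin{equation}\label{eq:two}
\Phi(2)=\Phi(1,1)=\frac{u(u+1)}{1-bz-\alpha z^2},\qquad
f_d(2)=u(u+1)\sum_h\binom{d-h}{h}b^{d-2h}\alpha^h .
\end{equation}
Keeping only one summand of the third term of \eqref{eq:CAJ}, and iterating, we get $f_d(\mu)\ge f_d(n)$ coefficientwise. Keeping only the first term, we get $f_d(n)\ge f_d(2)$. At $u=1$ this gives $a_{\mu,d,h}\ge2\binom{d-h}h$. The coefficient of $b^d$ in $F_{\mu,d}$ is $a_{\mu,d,0}>0$, so the degree is exactly $d$.

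Finally, the moment--cumulant formula gives
\[
M^{-\ell}\,\E[T_\mu]=\sum_\pi\Big(\frac{\alpha}{M^2}\Big)^{\ell-|\pi|}
\prod_{I\in\pi}\Phi(\mu_I)\Big|_{u=1,\;z=1/M},
\]
where $\pi$ runs over the set partitions of $\{1,\dots,\ell\}$. Together with \eqref{eq:positive}, this proves the assertion about \eqref{eq:G}.
\end{proof}

\begin{rem}
For example, \eqref{eq:CAJ} gives $F_{(3),0}=6$, $F_{(3),1}=18b$ and $F_{(3),2}=42b^2+30\alpha$, as well as $F_{(1,2),d}=2F_{(3),d}$ and $F_{(1,1,1),d}=4F_{(3),d}$. These agree with the values listed in \cite{N}.
\end{rem}

\section{The extreme poles and the tails}\label{sect:poles}

\subsection{The largest pole}

\begin{lem}\label{lem:residue}
Let $\alpha>0$ and $n\ge2$. As functions of $N$, both $\E[q_{\mu_1}\cdots q_{\mu_\ell}]$ and $C(\mu)$ are equal to
\begin{equation}\label{eq:row}
\frac1{\prod_{k=1}^m(1+k\alpha)}\prod_{k=0}^m\frac{M+k\alpha}{N-k\alpha}
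\end{equation}
plus a rational function, polynomial in $M$, whose poles are real and at most $(m-1)\alpha$.
\end{lem}

\begin{proof}
Expand $p_{\mu_1}\cdots p_{\mu_\ell}$ in Jack polynomials. Comparing the coefficients of $y_1^n$, we see that $J_{(n)}$ has coefficient $1/\prod_{k=1}^m(1+k\alpha)$. By \eqref{eq:Kadell}, its contribution to the moment is \eqref{eq:row}. Every other diagram with at most $n$ boxes has all its contents at most $(m-1)\alpha$. This proves the claim for the moment. The cumulant differs from the moment by products of moments of size less than $n$, so the claim holds for it too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
(i) Multiply \eqref{eq:row} by $M^n$ and put $N=M$. The residue at $M=m\alpha$ is
\[
(m\alpha)^n\cdot\frac{\alpha^n\,(2m)!/(m-1)!}{\alpha^m\,m!\,\prod_{k=1}^m(1+k\alpha)},
\]
which is the stated number. By Lemma~\ref{lem:residue}, all other poles are smaller.

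(ii) For $a>-1$ and $\theta>0$, the Laguerre form of Selberg's integral \cite{FW} is
\begin{align*}
Z_M(a)&=\int_{(0,\infty)^M}\prod_iy_i^ae^{-\theta y_i}\prod_{i<j}|y_i-y_j|^{2\kappa}\,dy\\
&=\theta^{-M(a+1)-\kappa M(M-1)}\prod_{j=0}^{M-1}\frac{\Gamma(a+1+j\kappa)\,\Gamma(1+(j+1)\kappa)}{\Gamma(1+\kappa)} .
\end{align*}
Take $a=\theta=\kappa M$. The eigenvalues $\tau_i=1/y_i$ of $Q$ then have joint density
\[
\frac1{Z_M(a)}\,\tau_1^{-a-2}e^{-\theta/\tau_1}\prod_{i\ge2}\Big|1-\frac{\tau_i}{\tau_1}\Big|^{2\kappa}\;V(\tau_2,\dots,\tau_M),
\]
where
\[
V=\prod_{i\ge2}\tau_i^{-a-2-2\kappa(M-1)}e^{-\theta/\tau_i}\prod_{2\le i<j}|\tau_i-\tau_j|^{2\kappa}.
\]
Changing back to the variables $y_i$ shows that $\int V=Z_{M-1}(a+2\kappa)$, with $Z_0=1$.

By symmetry we may suppose that $\tau_1$ is the largest eigenvalue, at the cost of a factor $M$. Replace the variable $\tau_1$ by $T=\sum_i\tau_i^k$. Then
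\[
\rho_k(T)=\frac{M}{kZ_M(a)}\int\tau_1^{-a-1-k}e^{-\theta/\tau_1}
\prod_{i\ge2}\Big(1-\frac{\tau_i}{\tau_1}\Big)^{2\kappa}V\,d\tau_2\cdots d\tau_M .
\]
Here $\tau_1^k=T-\sum_{i\ge2}\tau_i^k$, and the integral is over the region where this quantity is at least $\max_{i\ge2}\tau_i^k$. On that region $T/M\le\tau_1^k\le T$. Hence the integrand multiplied by $T^{1+(a+1)/k}$ is bounded by $M^{1+(a+1)/k}V$, and it tends to $V$ pointwise. By dominated convergence,
\[
\lim_{T\to\infty}T^{1+(a+1)/k}\rho_k(T)=\frac Mk\,\frac{Z_{M-1}(a+2\kappa)}{Z_M(a)}
=\frac Mk\,\frac{\theta^{a+1}\,\Gamma(1+\kappa)\,\Gamma(a+1+\kappa M)}{\Gamma(a+1)\,\Gamma(a+1+\kappa)\,\Gamma(1+\kappa M)} .
\]
Substituting $a=\theta=\kappa M$ completes the proof.
\end{proof}

\subsection{The symmetric parameters}

To treat all real $b$ at once, we substitute
\[
b=\eps_1+\eps_2,\qquad\alpha=-\eps_1\eps_2
\]
in \eqref{eq:positive}. Then $f_d(\mu)$ is a symmetric polynomial in $\eps_1,\eps_2$, homogeneous of degree $d$. The original parameters correspond to $(\eps_1,\eps_2)=(\alpha,-1)$.

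Fix $\mu$ with $n\ge2$, and put
\[
e_{ij}=\Big\lfloor\frac n{(i+1)(j+1)}\Big\rfloor,\qquad
D(z)=\prod_{i,j\ge0}\big(1-(j\eps_1+i\eps_2)z\big)^{e_{ij}},\qquad
L=\sum_{i,j\ge0}e_{ij}\le n(1+\log n)^2 .
\]
We have $e_{0m}=e_{m0}=1$. Every other pair with $e_{ij}>0$ has $i+j\le m-1$, since $i+j\le m-ij$. We may therefore write
\[
D(z)=(1-m\eps_1z)(1-m\eps_2z)\,D_0(z),
\]
where all the factors of $D_0$ have $i+j\le m-1$. Define also
\begin{equation}\label{eq:APi}
\Pi(u)=\prod_{k=0}^m\Big(u+\frac km\Big),\qquad
A(x)=\frac{m^{2n+\ell-3}}{m!\,\prod_{k=2}^m(k-x)} .
\end{equation}

\begin{prop}\label{prop:principal}
The series $P(z)=D(z)\Phi(\mu)$ is a polynomial in $z$ of degree at most $L$, with coefficients in $\Z[u,\eps_1,\eps_2]$. Put $\Psi(w)=P(1/w)/D_0(1/w)$. For $(\eps_1,\eps_2)=(1,x)$ we have, as rational functions of $x$,
\begin{equation}\label{eq:values}
\Psi(m)=A(x)\,\Pi(u),\qquad\Psi(mx)=A(1/x)\,\Pi(u).
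\end{equation}
\end{prop}

\begin{proof}
The coefficient of $z^d$ in $P$ lies in $\Z[u,\eps_1,\eps_2]$ and is homogeneous of degree $d$ in $(\eps_1,\eps_2)$. So it suffices to prove the degree bound at $(\eps_1,\eps_2)=(\alpha,-1)$ with $\alpha>0$.

There, by \eqref{eq:Kadell} and the moment--cumulant formula, $C(\mu)$ is a linear combination of products of factors $(u+cz)/(1-cz)$. Each product runs over the boxes of a collection of diagrams of total size $n$. A diagram containing the box $(i,j)$ has at least $(i+1)(j+1)$ boxes, so this box occurs at most $e_{ij}$ times. Hence $D(z)C(\mu)$ is a polynomial in $z$ of degree at most $L$. Since $P=\alpha^{1-\ell}z^{2-n-\ell}D(z)C(\mu)$, it has no terms of degree greater than $L$.

Still at $(\alpha,-1)$, put $x=-1/\alpha$. We have $\Psi(N)=(1-m\alpha/N)(1+m/N)\Phi(\mu)$. Lemma~\ref{lem:residue}, with $M=uN$, gives
\[
\Psi(m\alpha)=(1-x)\,\alpha^{1-\ell}(m\alpha)^{n+\ell-3}\,
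\frac{(m\alpha)^n\,\Pi(u)}{\alpha^m\,m!\,\prod_{k=1}^m(1+k\alpha)}=A(x)\,\Pi(u),
\]
because $1+k\alpha=\alpha(k-x)$. The function $\Psi$ is unchanged when $w,\eps_1,\eps_2$ are multiplied by a common factor. This proves the first formula of \eqref{eq:values} for $x<0$, and hence identically. The second follows from the first, because $\Psi$ is also symmetric in $\eps_1$ and $\eps_2$.
\end{proof}

\section{The zeros in large genus}\label{sect:zeros}

In this section $C_1,C_2$ denote absolute constants, and $u$ is a complex number with $|u|\le2$. Until the last subsection we assume $n\ge3$ and take $(\eps_1,\eps_2)=(1,x)$.

\subsection{A bound away from the poles}

\begin{lem}\label{lem:bound}
For complex $x$ and $w$ with $|x|\le1+\frac1{8m}$ and $m-\frac34\le|w|\le m$, we have
\[
|\Psi(w)|\le\exp(C_1n\log^3n).
\]
\end{lem}

\begin{proof}
Here $|b|\le4$ and $|\alpha|\le4$. Put $B=20n^2(L+1)$. We claim that
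\[
|f_d(\mu)|\le(\ell-1)!\,B^{\chi}
\]
for $d\le L$ and for every vector of size at most $n$, where $\ell$ and $\chi$ refer to that vector. This is clear in size one, and we use induction on $\chi$. Note that $\sum_{I\sqcup J}|I|!\,|J|!=\ell!\le n(\ell-1)!$. Thus the five terms on the right of \eqref{eq:CAJ} are bounded by $(\ell-1)!\,B^{\chi-1}$ times
\[
1,\qquad4n,\qquad n,\qquad4n^2,\qquad n^2(L+1),
\]
respectively. These numbers add up to at most $B$, which proves the claim.

Since $\chi\le3n+L$, the coefficients $f_0,\dots,f_L$ are bounded by $\exp(O(n\log^3n))$. The absolute values of the coefficients of $D$ add up to at most $(1+2n)^L$. By Proposition~\ref{prop:principal}, $P$ is the truncation of $D\Phi$ at degree $L$. As $|w|\ge1$, we get $|P(1/w)|\le\exp(O(n\log^3n))$.

For each factor of $D_0$ we have $|j+ix|\le(m-1)(1+\frac1{8m})\le m-\frac78$, so $|1-(j+ix)/w|\ge\frac1{8m}$. Therefore $|D_0(1/w)|\ge(8m)^{-L}$, and the lemma follows.
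\end{proof}

\subsection{The residue calculation}

The two values in \eqref{eq:values} are multiples of the same polynomial $\Pi(u)$. A collision or cancellation of the two extreme poles therefore affects only a scalar factor.

\begin{prop}\label{prop:approx}
Let $-1<x\le1$ and $d\ge4m+1$. There is a number $S>0$, independent of $u$, such that
\begin{equation}\label{eq:approx}
\Big|\frac{f_d(\mu)}{m^dS}-\Pi(u)\Big|\le\exp\Big(C_2n\log^3n-\frac d{4m}\Big).
\end{equation}
\end{prop}

\begin{proof}
For every sufficiently large radius $\rho$, the coefficient $f_d(\mu)$ equals
\[
I_\rho(x)=\frac1{2\pi\sqrt{-1}}\oint_{|w|=\rho}\frac{w^{d+1}\,\Psi(w)}{(w-m)(w-mx)}\,dw .
\]
For $-1\le x\le1$, the function $\Psi$ is holomorphic in $|w|>m-1$. We shrink the contour and use \eqref{eq:values}. This gives
\begin{equation}\label{eq:split}
f_d(\mu)=m^dS\,\Pi(u)+I_\rho(x),
\end{equation}
where
\begin{align*}
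\rho&=m-\tfrac14,& S&=\frac{A(x)}{1-x}&&\text{if }|x|\le1-\tfrac1{2m},\\
\rho&=m-\tfrac34,& S&=\frac{A(x)-x^{d+1}A(1/x)}{1-x}&&\text{if }|x|>1-\tfrac1{2m}.
\end{align*}
At $x=1$ the last expression is understood as a limit, and \eqref{eq:split} holds by continuity. Put $\omega=1$ if $d$ is even, and $\omega=1+x$ if $d$ is odd.

We first show that
\begin{equation}\label{eq:S}
S\ge\frac{\omega A(x)}4\ge\frac\omega{4n}.
\end{equation}
The second inequality holds because $A(x)\ge m^{2m}/(m!\,(m+1)!)\ge1/n$. In the first case $S\ge A(x)/2$, and $\omega\le2$. In the second case $|x|>3/4$, and we consider
\[
R=\frac{A(1/x)}{A(x)}=\prod_{k=2}^m\Big(1+\frac{1/x-x}{k-1/x}\Big).
\]
If $x<0$, each factor lies in $(0,1]$. If $x>0$, each factor lies between $1$ and $1+\frac72(1-x)\le x^{-4}$. So $0<R\le|x|^{-4m}$, and $|x^{d+1}R|\le x^2$. It follows that
\[
S=A(x)\,\frac{1-x^{d+1}R}{1-x}\ge A(x)(1+x).
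\]
This proves \eqref{eq:S} unless $d$ is even and $x<0$. In that case $x^{d+1}R<0$, so $S\ge A(x)/2$, and \eqref{eq:S} holds again.

Next we bound the integral. The contour stays at distance at least $1/4$ from $m$ and from $mx$. By Lemma~\ref{lem:bound},
\[
|I_\rho(x)|\le Y,\qquad Y=16m^2\big(m-\tfrac14\big)^d\exp(C_1n\log^3n).
\]
We claim that also
\begin{equation}\label{eq:I}
|I_\rho(x)|\le8m\,\omega\,Y .
\end{equation}
This is clear if $\omega\ge\frac1{8m}$. Otherwise $d$ is odd, $1+x<\frac1{8m}$ and $\rho=m-\frac34$. On the complex disc $|x+1|\le\frac1{8m}$, the contour still stays at distance at least $1/4$ from $m$ and $mx$. By Lemma~\ref{lem:bound} and its proof, $I_\rho$ is holomorphic on this disc and bounded by $Y$. At $x=-1$ we have $b=0$, so $f_d(\mu)=0$ by \eqref{eq:positive}. Also $S=0$ there. Hence $I_\rho(-1)=0$ by \eqref{eq:split}, and \eqref{eq:I} follows from the Schwarz lemma.

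Since $x\ne-1$, we have $\omega>0$. Divide \eqref{eq:split} by $m^dS$ and apply \eqref{eq:S} and \eqref{eq:I}. The factor $\omega$ cancels, and we obtain \eqref{eq:approx}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:zeros}}

Let $b\ne0,-1$ be real, and put $d=2g$. By symmetry and homogeneity, we may replace $(\eps_1,\eps_2)=(\alpha,-1)$ by $(1,x)$, where $x$ is whichever of $-\alpha$ and $-1/\alpha$ lies in $[-1,1]$. This multiplies $f_d(\mu)$ by a non-zero real number. Since $b\ne0$, we have $x\ne-1$.

Put $\eta=1/(3n^2)$. We claim that, for $C$ large enough, the zeros of $f_d(\mu)$ in $u$ are simple and consist of $0$, $-1$, and one real point within distance $\eta$ of $-k/m$ for each $k=1,\dots,m-1$.

For $n=2$, formula \eqref{eq:two} gives $f_d(\mu)=u(u+1)(1+x+\dots+x^d)$, and the last factor is positive. Let $n\ge3$. The values of $\Pi$ at the two points $-k/m\pm\eta$ have opposite signs, and their absolute values are at least $\eta(2m)^{-m}$. If $C$ is large enough, the right-hand side of \eqref{eq:approx} is smaller than this. So $f_d(\mu)$ changes sign in each of the $m-1$ intervals. These intervals are disjoint and contained in $(-1,0)$. With Lemma~\ref{lem:trivial}, we have found $m+1=n$ distinct zeros of a non-zero polynomial of degree at most $n$. This proves the claim.

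By \eqref{eq:CD}, the polynomial $H_g(\mu;t)$ therefore has degree $n-1$. Its zeros are the numbers $1+1/u$, where $u$ runs over the non-zero roots of $f_d(\mu)$. They are real and simple.

After enlarging $C$, the claim applies also to $\mu'$, which has size $n+1$. We have
\[
\frac1{m+1}<\frac1m<\frac2{m+1}<\frac2m<\dots<\frac{m-1}m<\frac m{m+1},
\]
and consecutive terms differ by at least $\frac1{m(m+1)}>2\eta$. So the zeros of $f_d(\mu')$ and $f_d(\mu)$ in $(-1,0)$ alternate strictly, beginning and ending with a zero of $f_d(\mu')$. Both polynomials also vanish at $u=-1$. The map $u\mapsto1+1/u$ is monotone on $[-1,0)$, and hence $H_g(\mu;t)$ interlaces $H_g(\mu';t)$. Their only common zero is $t=0$. \qed

\begin{thebibliography}{99}

\bibitem{ALR} D.~Accadia, D.~Lewa\'nski and G.~Ruzza, \emph{On the large genus of Hurwitz numbers}, arXiv:2604.12880.

\bibitem{BCD} V.~Bonzom, G.~Chapuy and M.~Do\l\k{e}ga, \emph{$b$-monotone Hurwitz numbers: Virasoro constraints, BKP hierarchy, and $O(N)$-BGW integral}, arXiv:2109.01499.

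\bibitem{BFB} P.~W.~Brouwer, K.~M.~Frahm and C.~W.~J.~Beenakker, \emph{Quantum mechanical time-delay matrix in chaotic scattering}, Phys. Rev. Lett. \textbf{78} (1997), 4737.

\bibitem{ChD} G.~Chapuy and M.~Do\l\k{e}ga, \emph{Non-orientable branched coverings, $b$-Hurwitz numbers, and positivity for multiparametric Jack expansions}, arXiv:2004.07824.

\bibitem{CD} X.~Coulter and N.~Do, \emph{From Weingarten calculus for real Grassmannians to deformations of monotone Hurwitz numbers and Jucys--Murphy elements}, arXiv:2506.04002.

\bibitem{CDM} X.~Coulter, N.~Do and E.~Moskovsky, \emph{Integration on complex Grassmannians, deformed monotone Hurwitz numbers, and interlacing phenomena}, arXiv:2308.04015.

\bibitem{CDO} F.~D.~Cunden, A.~Dahlqvist and N.~O'Connell, \emph{Integer moments of complex Wishart matrices and Hurwitz numbers}, Ann. Inst. Henri Poincar\'e D \textbf{8} (2021), 243.

\bibitem{CMOS} F.~D.~Cunden, F.~Mezzadri, N.~O'Connell and N.~Simm, \emph{Moments of random matrices and hypergeometric orthogonal polynomials}, Comm. Math. Phys. \textbf{369} (2019), 1091.

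\bibitem{CMSV1} F.~D.~Cunden, F.~Mezzadri, N.~Simm and P.~Vivo, \emph{Correlators for the Wigner--Smith time-delay matrix of chaotic cavities}, J. Phys. A \textbf{49} (2016), 18LT01.

\bibitem{CMSV2} F.~D.~Cunden, F.~Mezzadri, N.~Simm and P.~Vivo, \emph{Large-$N$ expansion for the time-delay matrix of ballistic chaotic cavities}, J. Math. Phys. \textbf{57} (2016), 111901.

\bibitem{DHR} N.~Do, J.~He and H.~Robertson, \emph{The structure of Hurwitz numbers with fixed ramification profile and varying genus}, preprint, 2024.

\bibitem{FW} P.~J.~Forrester and S.~O.~Warnaar, \emph{The importance of the Selberg integral}, Bull. Amer. Math. Soc. \textbf{45} (2008), 489--534.

\bibitem{Kad} K.~W.~J.~Kadell, \emph{The Selberg--Jack symmetric functions}, Adv. Math. \textbf{130} (1997), 33--102.

\bibitem{Mac} I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

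\bibitem{N} M.~Novaes, \emph{Time delay statistics for finite number of channels in all symmetry classes}, arXiv:2204.01477.

\bibitem{R} G.~Ruzza, \emph{Jacobi beta ensemble and $b$-Hurwitz numbers}, arXiv:2306.16323.

\bibitem{S} R.~P.~Stanley, \emph{Some combinatorial properties of Jack symmetric functions}, Adv. Math. \textbf{77} (1989), 76--115.

\bibitem{ZL} B.~Zuo and X.~Luo, \emph{Simple real zeros of genus-zero deformed monotone Hurwitz polynomials}, arXiv:2612.31266.

\end{thebibliography}

\end{document}
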